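# HEAVY QUARK $p_T$ SPECTRUM IN $k_T$-FACTORIZATION APPROACH: THE NNLO TERM IN CLOSED FORM

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate analytically the transverse momentum spectrum of a heavy quark produced by two off-shell gluons, through second order in the gluon anomalous dimensions and for arbitrary $p_T/m$. The result gives the $\alpha_s^4\ln\hat s$ term of the NNLO parton model spectrum in all partonic channels. It also solves, at high energy, the toy model studied numerically by Ryskin, Shuvaev and Shabelski. For this model we find the large-$p_T$ limit, at fixed $x_T$, of the ratio of the $k_T$-factorization and LO parton model cross sections. The limit is never below $259/53$, so the LO parton model does not dominate asymptotically.

## 1 Introduction

Charm and beauty production at colliders probes the gluon distribution at very small $x$. In the collinear parton model (PM) the cross section is known at NLO [1] and, numerically, at NNLO [2]. The corrections are large, and at high energy an important part of them comes from the transverse momenta of the incoming gluons. The $k_T$-factorization approach [3,4] keeps these momenta from the start.

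Ryskin, Shuvaev and Shabelski [5] compared the two approaches numerically, using a toy gluon density. They found that $k_T$-factorization exceeds the LO PM by a factor of about 4–5, and attributed the excess to configurations which the PM counts as NLO and NNLO. They also argued that the LO PM takes over at asymptotically large $p_T$.

For the total cross section such a comparison can now be made analytically. The impact factor with two off-shell gluons was studied in [3,6] and given in final form by Ball and Ellis [7]. It fixes the leading high energy behaviour at NNLO and beyond [8].

Less is known about the $p_T$ spectrum. With one gluon on shell the differential impact factor is available, and its Mellin transform is known as a parametric integral [9]. High energy resummation was extended to $p_T$ distributions in [10] and applied to heavy quarks by Silvetti and Bonvini [11], who integrate over the two virtualities numerically. To our knowledge, no analytic result exists for the part of the spectrum in which both gluons are off shell. This part first appears at NNLO.

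The aim of this paper is to calculate it with the full mass dependence. The answer is given by Eqs. (30) and (35). We then obtain the high energy NNLO spectrum and the true asymptotics of the ratio considered in [5]. The coupling is fixed, and no Sudakov factor is included, as in Table 1 of [5].

## 2 Parton model spectrum

Let the quark have mass $m$, transverse momentum $p$ and rapidity $y^*$. We measure transverse momenta in units of $m_T=\sqrt{m^2+p^2}$ and write

$$
\xi=\frac{m^2}{m_T^2},\quad \tau=1-\xi,\quad c=\xi-\tau,\quad \eta=\frac{p^2}{m^2},\quad l=-\ln\xi . \tag{1}
$$

We also use $\bar z=1-z$, $P(z)=z^2+\bar z^2$ and $\zeta_n=\zeta(n)$. For $N$ colours the LO gluon fusion spectrum is

$$
\frac{d\sigma_{PM}}{dy^*d^2p}=\frac{\alpha_s^2}{(N^2-1)m_T^4}\int_0^1\!dz\;x_1G(x_1,m_T^2)\,x_2G(x_2,m_T^2)\,(C_F-Nz\bar z)\,[P(z)+4z\bar z\tau\xi]. \tag{2}
$$

Here $x_1=m_Te^{y^*}/(z\sqrt s)$ and $x_2=m_Te^{-y^*}/(z'\sqrt s)$. The variables $z,z'$ are the fractions of the two gluon longitudinal momenta taken by the quark. In the PM, $z'=\bar z$.

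We split every quantity into a non-abelian and an abelian part, $h=Nh^N-h^A/(2N)$. For $x$-independent $xG$ the $z$ integral in (2) gives the factor $h_0$, with

$$
h_0^N=\frac7{30}+\frac{\tau\xi}5,\qquad h_0^A=\frac23(1+\tau\xi). \tag{3}
$$

The toy density of [5] is

$$
xG(x,q^2)=(1-x)^5\ln(q^2/Q_0^2)\,\theta(q^2-Q_0^2). \tag{4}
$$

With it, the integral in (2) tends to $h_0L^2$ as $s\to\infty$, where $L=\ln(m_T^2/Q_0^2)$.

## 3 Spectrum in $k_T$-factorization approach

Let the gluons have longitudinal momenta $n_{1,2}$ and transverse momenta $q_{1,2}$. Put $s_i=q_i^2$, $\Delta=q_1+q_2$, $k=p-z\Delta$, $\kappa=p-zq_1$, and

$$
\begin{aligned}
T&=\kappa^2+m^2+z\bar zs_1,& U&=(\kappa-q_2)^2+m^2+z\bar zs_1,\\
S&=k^2+m^2,& Z&=S+z\bar z\Delta^2 .
\end{aligned}\tag{5}
$$

Then $\nu=2n_1n_2=Z/(z\bar z)$ and $z'=\bar z/Z$.

The matrix element is known [3,4]. We first bring it to a form suitable for integration. The colour structures $t^at^b$ and $t^bt^a$ multiply $\bar u\Gamma_1v$ and $\bar u\Gamma_2v$, where

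$$
\begin{gathered}
\Gamma_1=\hat C-\frac zT\,\hat n_1(m+\hat p-\hat q_1)\hat n_2,\qquad
\Gamma_2=-\hat C-\frac{\bar z}U\,\hat n_2(m+\hat p-\hat q_2)\hat n_1,\\
C=\frac ZS\Big[q_1+\frac{s_1}\nu n_1+\Big(1-\frac{s_2}\nu\Big)n_2\Big].
\end{gathered}\tag{6}
$$

Here $C$ is the effective three-gluon vertex times the gluon propagator, simplified by current conservation.

Eliminating $\hat n_1$ by the Dirac equation gives $\bar u\Gamma_iv=\bar uA_i\hat n_2v$. Each $A_i$ is a combination of the unit matrix, the two transverse $\gamma$-matrices and their product. The spin sum is $2z\bar z\nu^2|A_i|^2$, where $|A_i|^2$ is the sum of squares of the four coefficients. Explicitly,

$$
\begin{gathered}
A_1=W_T-X,\qquad A_2=X-W_U,\\
W_T=\frac{\psi(q_1,\kappa)+2z\bar zs_1}{T},\qquad
X=\frac{\psi(\tilde q,k)}S+\frac{2z\bar zs_1}Z,\qquad \tilde q=q_1-\frac{z\bar zs_1}{Z}\Delta .
\end{gathered}\tag{7}
$$

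The term $W_U$ follows from $W_T$ by $\kappa\to\kappa-q_2$. The matrix $\psi(q,k)=\bar z(m-\hat k)\hat q+z\hat q(m+\hat k)$ has the coefficients $(1-2z)\,q\cdot k$, $q\times k$ and $mq$.

To square (7), add to $W_T$ a fifth component $\sqrt{z\bar z}\,[2q_1\cdot\kappa-(1-2z)s_1]/T$, and similarly for $W_U$. Add $\sqrt{z\bar z}\,[2\tilde q\cdot k/S-(1-2z)s_1/Z]$ to $X$. A rotation of the first and fifth components turns $W_T$ and $X$ into

$$
\frac1T\big(q_1\!\cdot\!\kappa,\ q_1\!\times\!\kappa,\ mq_1,\ \sqrt{z\bar z}\,s_1\big),\qquad
\Big(\frac{\tilde q\cdot k}S,\ \frac{\tilde q\times k}S,\ \frac{m\tilde q}S,\ \frac{\sqrt{z\bar z}\,s_1}Z\Big).
$$

Their squares are $s_1/T$ and $s_1(S+z\bar zs_2)/(SZ)$. Their scalar product is

$$
\frac{s_1}{TSZ}\big[S^2+Sq_2\cdot(zk+z\bar z\Delta)+z^2\bar zs_2\,k\cdot\Delta+z\bar zs_1S\big].
$$

Removing the fifth components again, we get

$$
|A_1+A_2|^2=\frac{s_1s_2}{TU}-z\bar z\Big(\partial_z\ln\frac TU\Big)^2, \tag{8}
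$$

$$
\begin{aligned}
|A_1|^2={}&\frac{s_1s_2}S\Big[\frac{z^2}T+\frac{z\bar z}Z\Big(1-\frac1T\Big)\Big]\\
&-z\bar zs_1^2\Big[\frac{2p\cdot q_1-s_1}{s_1T}-\frac{2p\cdot\Delta-\Delta^2}{\Delta^2Z}-\frac{2k}S\cdot\Big(\frac{q_1}{s_1}-\frac\Delta{\Delta^2}\Big)\Big]^2 .
\end{aligned}\tag{9}
$$

Bose symmetry, $q_1\leftrightarrow q_2$ and $z\leftrightarrow z'$, interchanges $|A_1|^2dz$ and $|A_2|^2dz$.

With $F=\partial(xG)/\partial q^2$ the spectrum is

$$
\begin{gathered}
\frac{d\sigma}{dy^*d^2p}=\frac{\alpha_s^2}{(N^2-1)m_T^4}\int dz\,\frac{d^2q_1}{\pi s_1}\frac{d^2q_2}{\pi s_2}F(x_1,s_1)F(x_2,s_2)\,\mathcal M,\\
\mathcal M=\frac N2\big(|A_1|^2+|A_2|^2\big)-\frac{|A_1+A_2|^2}{2N}.
\end{gathered}\tag{10}
$$

Let $\mathcal K(s_1,s_2)$ be the azimuthal average of $\int dz\,\mathcal M/(s_1s_2)$. We need the two integrals

$$
\Sigma=\int_{Q_1^2}^\infty\frac{ds_1}{s_1}\int_{Q_2^2}^\infty\frac{ds_2}{s_2}\,\mathcal K,\qquad
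h(\gamma_1,\gamma_2)=\gamma_1\gamma_2\int_0^\infty\frac{ds_1ds_2}{s_1^{1-\gamma_1}s_2^{1-\gamma_2}}\,\mathcal K . \tag{11}
$$

For $Q_1=Q_2=Q_0$, the first is the $s\to\infty$ limit of the integral in (10) with the density (4). The second is the $p_T$-dependent impact factor. Both converge at large $s_i$ for small $\gamma_i$, since (9) bounds $\int dz\,\mathcal M/(s_1s_2)$ by ${\rm const}/(1+|\Delta|)$ at fixed $m$. We write

$$
h=h_0+h_1(\gamma_1+\gamma_2)+h_2(\gamma_1+\gamma_2)^2+K\gamma_1\gamma_2+O(\gamma^3). \tag{12}
$$

The functions $h_1,h_2$ can be found with one gluon on shell. The function $K$ cannot.

The small-$s_i$ region can be controlled uniformly in $p$. For complex $q_1$ with $|q_1|\le m/8$, the denominators (5) stay within 30% of their values at $q_1=0$. Hence (7) gives $|\mathcal M|\le C_0m^2(1+1/|S|+1/|U|)$ with an absolute constant $C_0$. If $q_2$ is also complex, with $|q_2|\le1/8$, then $\mathcal M=O(m^2)$. The azimuthal average is analytic in $s_i$ in these domains and vanishes at $s_i=0$.

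Put $L_i=-\ln Q_i^2$. For $s_1,Q_2^2<m^2/100$, Cauchy's inequality now gives

$$
\int_{Q_2^2}^\infty\frac{ds_2}{s_2}\,|\mathcal K(s_1,s_2)-\mathcal K(0,s_2)|=O(L_2s_1/m^2).
$$

It also shows that $\mathcal K$, subtracted in both variables, is $O(s_1s_2/m^2)$ near the origin. Making the same subtractions in the two integrals (11), we find for $Q_i<m/10$

$$
\Sigma=h_0L_1L_2+h_1(L_1+L_2)+h_{11}+O\Big(\frac{Q_1^2L_2+Q_2^2L_1}{m^2}\Big),\qquad h_{11}=2h_2+K. \tag{13}
$$

The answers will contain the functions

$$
\Lambda_n=-{\rm Li}_n(-\eta),\qquad V=\zeta_2+\Lambda_2,\qquad S_{12}=\frac12\int_0^\eta\frac{dt}t\ln^2(1+t),
$$

and the polynomials

$$
\mathcal P=4\xi-30\xi^2+80\xi^3-60\xi^4,\qquad \mathcal Q=\tfrac23-10\xi+50\xi^2-60\xi^3 .
$$

## 4 One off-shell gluon

Let $q_1\to0$, average over its direction, and put $q=q_2$ and $d_z=(p-zq)^2+m^2$. Then (7) gives the known expressions [9]

$$
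\frac{|A_1|^2}{s_1}=\frac{Pz^2q^2}{d_z}+2z\bar z\xi\Big(1-\frac1{d_z}\Big)^2,\qquad
\frac{|A_2|^2}{s_1}=\frac{P\bar z^2q^2}{d_1d_z}+2z\bar z\xi\Big(\frac1{d_1}-\frac1{d_z}\Big)^2. \tag{14}
$$

The abelian term is the first of these with $zq$ replaced by $q$.

Define $\langle\cdot\rangle_\gamma=\gamma\int(d^2q/\pi)(q^2)^{\gamma-2}(\cdot)$, continued analytically in $\gamma$. Let $a(\gamma)$ and $b(\gamma)$ be these transforms of the two expressions (14), integrated over $z$. Their Taylor coefficients are $a_n,b_n$, and $h^N(\gamma,0)=(a+b)/2$.

One Feynman parameter gives

$$
\mathcal F=\langle q^2/d_1\rangle_\gamma=\Gamma(1+\gamma)\Gamma(1-\gamma)\,{}_2F_1(\gamma,1-\gamma;1;\tau)=1+\gamma l+\gamma^2f+\dots,
$$

where $f=\zeta_2-{\rm Li}_2(\tau)$. With $\mathcal D=\tau\xi\,\partial_\tau\mathcal F$, the contiguous relations give

$$
\begin{aligned}
\mathcal H&=-\langle1/d_1\rangle_\gamma=c\mathcal F+\frac{2\mathcal D}{1-\gamma}=c\mathcal F+2\gamma\tau+2\gamma^2(\tau-\xi l)+\dots,\\
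\mathcal G&=\xi\langle(1-1/d_1)^2\rangle_\gamma=\gamma\xi\mathcal H-c\mathcal D+2(1-\gamma)\tau\xi\mathcal F\\
&=2\tau\xi\mathcal F+\gamma(1-6\tau\xi)+2\gamma^2\xi[(1-3\tau)l+\tau]+\dots
\end{aligned}
$$

Then $h^A(\gamma,0)=(2\mathcal F+\mathcal G)/3$ and $a=\int dz\,z^{2-2\gamma}(P\mathcal F+2z\bar z\mathcal G)$. Therefore

$$
h_1^A=h_0^Al+\tfrac13-2\tau\xi,\qquad h_2^A=h_0^Af+\tfrac23\xi[(1-3\tau)l+\tau], \tag{15}
$$

$$
\begin{aligned}
a_1&=h_0^Nl+\tfrac{209}{900}-\tfrac{21}{50}\tau\xi,\\
a_2&=h_0^Nf+\big(\tfrac{119}{900}+\tfrac15\xi-\tfrac{21}{50}\tau\xi\big)l+\tfrac{4783}{27000}-\tfrac{109}{500}\tau\xi .
\end{aligned}\tag{16}
$$

For $b$ we need $J(\gamma)=\int(d^2q/\pi)(q^2)^{\gamma-1}/(d_1d_z)$ and $J(\gamma-1)$. The identity $d_z-zd_1=\bar z(1-zq^2)$ and the inversion $q\to q/(zq^2)$ give, respectively,

$$
J(\gamma)-zJ(\gamma+1)=\frac{(1-z^{1-2\gamma})\mathcal F}{\gamma\bar z},\qquad z^\gamma J(1+\gamma)=z^{-\gamma}J(1-\gamma).
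$$

Thus $J(1+\gamma)=z^{-\gamma}J(1)+O(\gamma^2)$. The remaining one-loop integral is $J(1)=2R\chi/\bar z$, where

$$
R=(1+2cz+z^2)^{-1/2},\qquad \cosh\chi=1+\frac{\bar z^2}{2z\xi}.
$$

With $\Upsilon=1-3z+4\tau z^2-2z^3$ we obtain, up to $O(\gamma^3)$,

$$
b=\int_0^1\!dz\Big[\mathcal F\Upsilon(1-z^{1-2\gamma})+2\mathcal Gz\bar z(1+z^{2-2\gamma})+2\gamma z^{1-\gamma}\Upsilon R\chi\Big]+4\xi\mathcal H\Big(\frac13-\frac1{4-2\gamma}\Big). \tag{17}
$$

We integrate the $\chi$ term by parts. Here $\chi'=-(1+z)R/z$, $\chi(1)=0$, and $\chi+\ln z\to l$ as $z\to0$. The necessary identities are

$$
2z\Upsilon R=\Big(\frac{B}R\Big)'+2\mathcal PR,\qquad \frac B{zR}=\mathcal Q\chi'+\Big(\frac{\tilde B}R\Big)'+\tilde cR,
$$

with

$$
\begin{aligned}
B&=-\mathcal Q-\big(\tfrac{22}3-\tfrac{50}3\tau+10\tau^2\big)z+\big(\tfrac73-2\tau\big)z^2-z^3,\\
\tilde B&=\tfrac{547}{36}-\tfrac{200}3\tau+\tfrac{553}6\tau^2-41\tau^3-\big(\tfrac{115}{36}-\tfrac{115}{18}\tau+\tfrac72\tau^2\big)z+\big(\tfrac{25}{36}-\tfrac12\tau\big)z^2-\tfrac14z^3,\\
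\tilde c&=-60\tau+258\tau^2-\tfrac{1064}3\tau^3+158\tau^4 .
\end{aligned}
$$

Only the integrals $w_n=\int_0^1dz\,R\chi\ln^nz$ with $n=0,1$ remain. From $\partial_\tau\chi=\bar zR/\xi$ and $2\tau\xi\,\partial_\tau R=[1-(1+cz)R]'$ we find

$$
\partial_\tau w_0=\frac l{2\tau\xi},\qquad \partial_\tau w_1=\frac{l^2}{4\tau\xi}-\frac{w_0}\xi .
$$

At $\tau=0$ the values are $\zeta_2/2$ and $-3\zeta_3/2$. Hence $w_0=V/2$ and $w_1=\frac32(S_{12}-\zeta_3)-\frac12lV$.

For the differences $\delta_n=b_n-a_n$ this yields

$$
\delta_1=\mathcal PV+\mathcal Ql+\tfrac{175}{18}-67\tau+\tfrac{346}3\tau^2-60\tau^3, \tag{18}
$$

$$
\begin{aligned}
\delta_2={}&\mathcal P(lV-3S_{12}+3\zeta_3)+\tfrac12\tilde cV-\tfrac12\mathcal Ql^2-\big(\tfrac{31}2-\tfrac{199}3\tau+\tfrac{551}6\tau^2-41\tau^3\big)l\\
&+\tfrac{2305}{108}-\tfrac{1139}9\tau+\tfrac{2443}{12}\tau^2-101\tau^3,
\end{aligned}\tag{19}
$$

and finally

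$$
h_n^N=a_n+\tfrac12\delta_n,\qquad n=1,2. \tag{20}
$$

## 5 Two off-shell gluons: non-abelian part

By Bose symmetry, $h_{11}^N$ is the constant term of $\Sigma$ calculated with $|A_1|^2$ in place of $\mathcal M$. The difficulty is that the denominators of (9) are centred at different points of the transverse plane.

We use the conformal invariance of $d^2q_1d^2\Delta/(q_1-\Delta)^4$, familiar from the BFKL equation [12]. Put

$$
u=\frac{q_1}{zs_1}-p,\qquad v=\frac\Delta{z\Delta^2}-p,\qquad w=u-v,\qquad \lambda=\frac{\bar z}z,\qquad M=\xi+\lambda .
$$

With $D_u=u^2+M$ and $E_v=v^2+\xi$ we have

$$
T=z^2s_1D_u,\quad Z=z^2\Delta^2D_v,\quad S=z^2\Delta^2E_v,\quad s_2=z^2s_1\Delta^2w^2,\quad \frac{d^2q_1d^2q_2}{s_2^2}=\frac{d^2u\,d^2v}{w^4}.
$$

All three denominators are now centred at the origin, and (9) becomes

$$
\frac{|A_1|^2}{s_1^2}=z^2w^2\Big[\frac1{E_v}+\frac{\beta_u}{D_u}\Big(\frac{2\xi-2p\cdot v}{E_v}+\frac{\beta_v}{D_v}\Big)\Big]-z^3\bar z\,(\phi_u-\phi_v-2w\cdot e_v)^2, \tag{21}
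$$

where

$$
\beta_u=2p\cdot u+\beta_0,\quad \beta_0=\tau-M,\quad \phi_u=\frac{\beta_u^2}{D_u},\quad e_v=\frac{2p(p\cdot v-\xi)-v}{E_v}.
$$

We let $Q_2\to0$ first and then $Q_1\to0$. Up to vanishing terms, the cuts become $|w|>\delta$ and $\ln u^2<Y$, with

$$
-\ln\delta^2=L_2+2\ln z+2\ln s_1,\qquad Y=L_1-2\ln z. \tag{22}
$$

At fixed $u$ the dependence on $\delta$ is logarithmic, and its coefficient is given by the $q_2\to0$ limit of $|A_1|^2/s_2$. The term $2\ln s_1$ therefore contributes $2b_2$ to $h_{11}^N$. In the rest we may treat $\delta$ as independent of $u$.

For scalar or vector functions define, with these cuts,

$$
(A|B)=\int\frac{d^2u}\pi A_u\cdot B_u,\qquad \langle A|B\rangle=\int\frac{d^2u\,d^2v}{\pi^2}\frac{A_u\cdot B_v}{w^2}=[A|B]-(A|B)\ln\delta^2 .
$$

The first term of (21) already has this form. For the second, put $g=\nabla\phi/2$. We write vectors as complex numbers, in sans-serif type, with $p$ real:

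$$
\begin{aligned}
\mathsf g&=\tau\bar{\mathsf u}\Big(\frac1D+\frac M{D^2}\Big)-\frac{\tau\mathsf u^3+2p\beta_0\mathsf u^2+(\beta_0^2-2\tau M)\mathsf u-2p\beta_0M}{D^2},\\
\mathsf e&=\frac{\tau\bar{\mathsf v}-\xi\mathsf v-2p\xi}{E}.
\end{aligned}\tag{23}
$$

Then

$$
\int\frac{d^2u\,d^2v}{\pi^2}\frac{(\phi_u-\phi_v-2w\cdot e_v)^2}{w^4}=2\langle g|g-2e\rangle+2\langle1|e^2\rangle+4(g|g-e)-4\tau^2+2\xi^2. \tag{24}
$$

To prove (24), first integrate $(\phi_u-\phi_v)^2/w^4$ by parts, using $2/w^4={\rm div}_v(w/w^4)$. The circle $|w|=\delta$ gives $2(g|g)$. The remainder combines with the cross term into $2(\phi_u-\phi_v)\,w\cdot(g-2e)_v/w^4$.

Next use $2w/w^4=-\nabla_u(1/w^2)$. This gives $2\langle g|g-2e\rangle$, the term $2(g|g-2e)$ from the small circle, and a term from the large circle. At large $v$, making an angle $\vartheta$ with $p$,

$$
\phi\to2\tau(1+\cos2\vartheta),\qquad g-2e\to(2\xi-2\tau\cos2\vartheta)\,v/v^2 .
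$$

With $t=|v|/|u|$ and $t_<=\min(t,1/t)$, the large circle thus contributes

$$
-4\tau^2\int_0^\infty dt\,\frac{t_<-t_<^3}{|1-t^2|}=-4\tau^2 .
$$

Finally, $4(w\cdot e)^2/w^4=2e^2/w^2+2\,{\rm Re}(\mathsf e^2/\mathsf w^2)$. The integral of $1/(\pi\mathsf w^2)$ over the $u$ disc is zero for $v$ inside the disc and $\exp(Y)/\mathsf v^2$ outside. By (23), the $v$ integration then gives $2\xi^2$. This proves (24).

The brackets are diagonal in the azimuthal harmonics. Denote convolution with $1/(\pi w^2)$ by $\mathbf K$. Angular integration gives, with $t=u^2$,

$$
\mathbf K\frac1D=\frac1D\ln\frac{D^2}{M\delta^2},\qquad
\mathbf K(\mathsf u^n\varphi)=\mathsf u^n\Big[\mathbf K\varphi-\sum_{j=0}^{n-1}t^{-j-1}\int_0^tdt'\,t'^j\varphi(t')\Big]
$$

for a radial function $\varphi$. With $Y'=Y-\ln M$, the harmonics of $g$ have the following brackets.

| $A$ | $(A\vert A)$ | $[A\vert A]-(A\vert A)\ln M$ |
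|---|---|---|
| $1/D^2$ | $1/(3M^3)$ | $1/(18M^3)$ |
| $\mathsf u/D^2$ | $1/(6M^2)$ | $-1/(18M^2)$ |
| $\mathsf u^2/D^2$ | $1/(3M)$ | $1/(18M)$ |
| $\mathsf u^3/D^2$ | $Y'-11/6$ | $Y'^2/2-2Y'+17/18$ |
| $\bar{\mathsf u}(1/D+M/D^2)$ | $Y'+1/6$ | $Y'^2/2-19/18$ |

With $r=\ln(M/\xi)$ and $\Theta=-{\rm Li}_2(-\lambda/\xi)$, the mixed brackets are

$$
\begin{aligned}
\Big(\frac1D\Big|\frac1E\Big)&=\frac r\lambda,&\Big[\frac1D\Big|\frac1E\Big]&=\frac{2\Theta-lr}\lambda\equiv\Phi,\\
\Big(\frac{\mathsf u}D\Big|\frac{\mathsf u}E\Big)&=Y'-\frac{\xi r}\lambda,&\Big[\frac{\mathsf u}D\Big|\frac{\mathsf u}E\Big]&=\frac{Y^2-l^2}2+lr-\Theta-\xi\Phi,\\
\Big(1\Big|\frac1E\Big)&=Y+l,&\Big[1\Big|\frac1E\Big]&=Y(Y+l).
\end{aligned}\tag{25}
$$

All others follow by differentiating in $M$ or $\xi$, or by letting $\xi\to M$.

We insert these values in (21) and (24) and keep the terms free of $L_1,L_2$. Put

$$
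y=1-z\tau,\qquad \omega=\frac1{zy}=\frac{\beta_0^2}M+4\tau,\qquad \sigma=\ln(\xi z^2).
$$

Then $h_{11}^N=2b_2+I$, so that

$$
K^N=I+\delta_2,\qquad I=\int_0^1dz\,(z^2c_1-2z^3\bar z\,c_2), \tag{26}
$$

where

$$
\begin{aligned}
c_1={}&\frac{2\xi(\beta_0+\tau)}\lambda(r\sigma+2\Theta)+(\omega-6\tau)(r+\sigma+2)+\tau(2\Theta-r^2),\\
c_2={}&\tau^2(2\Theta-r^2)+\big(\tfrac16\omega^2+\tfrac23\tau\omega-\tfrac{19}3\tau^2\big)(r+\sigma)+\tfrac5{18}\omega^2+\tfrac{22}9\tau\omega-\tfrac{167}9\tau^2+\xi^2\\
&+2\mathcal A\,(r\sigma+2\Theta)-2\mathcal B\,(\sigma+1)-2\mathcal C\,r .
\end{aligned}\tag{27}
$$

Here, with $\pi_0=1-10\tau+15\tau^2$,

$$
\begin{aligned}
\mathcal A&=\xi(1-5\tau)+\xi(2-16\tau+20\tau^2)/\lambda+\xi^2\pi_0/\lambda^2,\\
\mathcal B&=\xi\lambda+2-12\tau+11\tau^2+\xi\pi_0/\lambda,\\
\mathcal C&=\xi\lambda+3-14\tau+12\tau^2+\xi(3-22\tau+25\tau^2)/\lambda+\xi^2\pi_0/\lambda^2 .
\end{aligned}
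$$

In the integrand of $I$, the coefficient of $r\sigma+2\Theta$ is $\mathcal P/\bar z$ plus a polynomial in $z$. We integrate by parts the polynomial multiples of $r\sigma+2\Theta$ and $2\Theta-r^2$, and the terms with $1/y^2$. The derivatives needed are $r'=-\omega$, $\Theta'=-r/(z\bar z)$ and $(z/y)'=1/y^2$. The result is

$$
\begin{aligned}
I=\int_0^1dz\Big[&\frac{\mathcal P(r\sigma+2\Theta)+k_1r}{\bar z}+\frac{\mathcal Q\tau\sigma+k_2r}y+\frac{22z^2-12z}{9y}+\sum_{j=0}^4z^j(\mu_j\sigma+\rho_jr)\Big]\\
&+\tfrac{553}{270}-\tfrac{227}{15}\tau+\tfrac{1078}{45}\tau^2-12\tau^3,
\end{aligned}\tag{28}
$$

with

$$
k_1=\tfrac{74}3-\tfrac{790}3\tau+\tfrac{3819}5\tau^2-\tfrac{2576}3\tau^3+334\tau^4,\qquad k_2=\frac1{3\tau}-\frac2{15\tau^2},
$$

and the following coefficients.

| $j$ | $\mu_j$ | $\rho_j$ |
|---|---|---|
| 0 | $6-\frac{110}3\tau+60\tau^2-30\tau^3$ | $-k_1-k_2$ |
| 1 | $\frac{13}3-22\tau+\frac{115}3\tau^2-20\tau^3$ | $\frac2{15\tau}-\frac{35}3+\frac{454}3\tau-\frac{2319}5\tau^2+\frac{1616}3\tau^3-214\tau^4$ |
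| 2 | $\frac{14}3-25\tau+28\tau^2-15\tau^3$ | $-\frac{16}5+85\tau-\frac{1569}5\tau^2+\frac{1136}3\tau^3-154\tau^4$ |
| 3 | $-44\tau+\frac{218}3\tau^2-12\tau^3$ | $\frac{64}5\tau-\frac{2312}{15}\tau^2+272\tau^3-114\tau^4$ |
| 4 | $\frac{130}3\tau^2-60\tau^3$ | $-\frac{74}3\tau^2+92\tau^3-84\tau^4$ |

The integrals over $0<z<1$ which occur in (28) are

$$
\begin{gathered}
\int z^j\sigma=-\frac l{j+1}-\frac2{(j+1)^2},\qquad (j+1)\int z^jr=\int\frac{z^j}y=\frac1{\tau^{j+1}}\Big(l-\sum_{i=1}^j\frac{\tau^i}i\Big),\\
\int\frac ry=-\frac12\int\frac\sigma y=\frac{\Lambda_2}\tau,\qquad \int\frac r{\bar z}=V,\qquad \int\frac{r\sigma+2\Theta}{\bar z}=lV-2S_{12}-2\Lambda_3 .
\end{gathered}\tag{29}
$$

The last two follow from $\partial_\tau r=\bar z/(\xi y)$ and $\partial_\tau\Theta=r/\xi$, together with their values $\zeta_2$ and $0$ at $\tau=0$.

Adding (19), we arrive at

$$
\boxed{\begin{aligned}
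K^N={}&\mathcal P\,(2lV-5S_{12}-2\Lambda_3+3\zeta_3)\\
&+\big(\tfrac{74}3-\tfrac{880}3\tau+\tfrac{4464}5\tau^2-1036\tau^3+413\tau^4\big)V-\mathcal Q\big(2\Lambda_2+\tfrac12l^2\big)\\
&+\Big(\frac1{3\tau^2}-\frac2{15\tau^3}\Big)\Lambda_2-\Big(\frac7{45\tau^3}-\frac7{10\tau^2}+\frac{12}{5\tau}\Big)l+\frac{13}{45\tau^2}-\frac{77}{90\tau}\\
&+\big(\tfrac{1559}{15}-\tfrac{6187}{15}\tau+\tfrac{1089}2\tau^2-233\tau^3\big)l\\
&-\tfrac{1901}{108}+\tfrac{11027}{90}\tau-\tfrac{39407}{180}\tau^2+113\tau^3 .
\end{aligned}}\tag{30}
$$

The poles at $\tau=0$ cancel within the third line.

## 6 Two off-shell gluons: abelian part

Here we treat $z_1=z$ and a Feynman parameter $z_2$ symmetrically, as is done for total cross sections in QED [13]. Put

$$
D=\bar z_2T+z_2U=(p-z_1q_1-z_2q_2)^2+\xi+z_1\bar z_1s_1+z_2\bar z_2s_2 .
$$

This is linear in each $z_i$, and $\partial_1\partial_2D=2q_1\cdot q_2$. Also

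$$
\partial_1T\,\partial_1U=(\partial_1D-2z_2\,q_1\cdot q_2)(\partial_1D+2\bar z_2\,q_1\cdot q_2).
$$

We exponentiate the denominators of (8) and remove the factors $\partial_1D$ by parts. With $\epsilon(z)=\delta(z)+\delta(\bar z)-2$, where each endpoint has full weight, this gives

$$
\begin{aligned}
\int dz\,|A_1+A_2|^2=\int_0^\infty\! d\alpha\int dz_1dz_2\,e^{-\alpha D}\Big\{&\alpha\big[s_1s_2-8z_1\bar z_1z_2\bar z_2(q_1\cdot q_2)^2\big]\\
&+4(1-2z_1)(1-2z_2)\,q_1\cdot q_2-\frac{\epsilon(z_1)\epsilon(z_2)}\alpha\Big\}.
\end{aligned}\tag{31}
$$

Now take the Fourier transform from $p$ to a transverse coordinate $\mathbf b$, and put $\varrho=\mathbf b^2/(4\alpha)$. The two gluons decouple, each with a factor $\Psi=\exp(-\alpha z\bar zq^2+iz\,q\cdot\mathbf b)$.

Let $E_1$ be the exponential integral, $\gamma_E$ Euler's constant, and $\vartheta$ the angle between $q$ and $\mathbf b$. Put

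$$
t=\frac{\varrho z}{\bar z},\quad \ell=-\ln(\alpha\varrho)-2\gamma_E,\quad j_0=L_i+\ell-2\ln z-E_1(t),\quad j_2=1-\frac{1-e^{-t}}t .
$$

Up to terms vanishing with $Q_i$, the integrals over $q^2>Q_i^2$ are

$$
\begin{gathered}
\int\frac{d^2q}{\pi q^2}\Psi=j_0,\qquad \int\frac{d^2q}{\pi q^2}\Psi\cos2\vartheta=-j_2,\qquad \int\frac{d^2q}{\pi|q|^3}\Psi\cos\vartheta=iz\sqrt{\alpha\varrho}\,(j_0+j_2),\\
\int\frac{d^2q}{\pi q^4}(\Psi-1)=-\alpha\big[(z\bar z+z^2\varrho)j_0+z\bar ze^{-t}+2z^2\varrho\big]\equiv\alpha j_4 .
\end{gathered}
$$

With $\mathcal E=e^\varrho E_1(\varrho)$, $H=1-\varrho\mathcal E$ and $G_i=L_i+\ell+\frac23-\mathcal E$, their $z$ integrals are

$$
\begin{gathered}
\int j_0=G_i+\tfrac43,\qquad 6\int z\bar zj_0=G_i+2-(1+\varrho)H,\qquad 6\int z\bar zj_2=\varrho H,\\
6\int z(2z-1)(j_0+j_2)=G_i+2H,\qquad 3\int\epsilon\,j_4=(1-\varrho)G_i+2H .
\end{gathered}
$$

Eq. (31) requires the product over $i=1,2$ of the first expression, minus one ninth of the corresponding products of the other four. With $M_i=L_i+\ell+\frac23$ we get

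$$
9\Sigma^A=\big\langle\!\big\langle(7+\varrho-\varrho^2)M_1M_2+(9+\varrho-7\mathcal E)(M_1+M_2)+P_0+P_1\mathcal E+P_2\mathcal E^2\big\rangle\!\big\rangle, \tag{32}
$$

where

$$
P_0=11-2\varrho-2\varrho^2,\quad P_1=-18+4\varrho+8\varrho^2+4\varrho^3,\quad P_2=7-\varrho-4\varrho^2-6\varrho^3-2\varrho^4 . \tag{33}
$$

The double brackets denote the $\alpha$ integral and the transform back to $p$:

$$
\langle\!\langle\varphi\rangle\!\rangle=\int_0^\infty\alpha\,d\alpha\int_0^\infty d\varrho\;e^{-\alpha\xi-\varrho}J_0(2\sqrt{\alpha\varrho\tau})\,\varphi .
$$

Powers of $\ell$ are generated by $e^{\gamma\ell}$. Introduce $\mathcal O=(1-\gamma)\xi+\tau\xi\partial_\tau$, which multiplies $\xi^{\gamma-1}\eta^n$ by $n+1-\gamma$. We expand $J_0$ for $\eta<1$ and continue analytically. Up to $O(\gamma^3)$,

$$
\xi\langle\!\langle\mathcal Ee^{\gamma\ell}\rangle\!\rangle=\mathcal F,\qquad \xi\langle\!\langle\varrho^je^{\gamma\ell}\rangle\!\rangle=\mathcal O\prod_{i=0}^{j-1}(\mathcal O+i)\,\mathcal F .
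$$

The first two terms of (32) therefore contribute $(\partial_\gamma+\frac23)^2T_2+2(\partial_\gamma+\frac23)T_1$, taken at $\gamma=0$, to $9h_{11}^A$. Here

$$
\begin{aligned}
T_2&=\xi^{-1}\mathcal O(7-\mathcal O^2)\mathcal F\\
&=9h_0^A\mathcal F+\gamma(7\eta-4-2c\tau-18\tau\xi)+\gamma^2[(4\xi-12-22\tau\xi)l+2c\tau+20\tau\xi-3]+\dots,\\
T_1&=\xi^{-1}(\mathcal O^2+9\mathcal O-7)\mathcal F=(2+c-7\eta)\mathcal F+\gamma(9\eta-9+2\tau-2c)+\dots
\end{aligned}\tag{34}
$$

For a function of $\varrho$ alone,

$$
\langle\!\langle\varphi\rangle\!\rangle=(1+\eta)^2\,\partial_\eta\Big[\eta\int_0^\infty d\varrho\,e^{-(1+\eta)\varrho}\varphi\Big].
$$

The Laplace integral equals $l/\eta$ for $\varphi=\mathcal E$. For $\varphi=\mathcal E^2$ the convolution theorem gives

$$
\int_1^\infty\frac{2\ln t\;dt}{(t+1)(t+\eta)}=\frac{2\Lambda_2-\zeta_2}{\eta-1},
$$

which is regular at $\eta=1$. Each power of $\varrho$ acts as $-\partial_\eta$. Subtracting $2h_2^A$, we obtain

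$$
\boxed{\begin{aligned}
9K^A={}&-14(1+\eta)l+18\eta-\tfrac{65}3+16\tau+\tfrac{64}3\tau\xi\\
&+(1+\eta)^2\,\partial_\eta\Big\{\eta\Big[P_1(-\partial_\eta)\frac{\ln(1+\eta)}\eta+P_2(-\partial_\eta)\frac{2\Lambda_2-\zeta_2}{\eta-1}\Big]\Big\}.
\end{aligned}}\tag{35}
$$

## 7 Results and comparison with the parton model

We first check the answer against the total cross section. Put $\gamma=\gamma_1+\gamma_2$ and $\Pi=\prod_i\Gamma(1+\gamma_i)\Gamma(1-\gamma_i)$. In our normalization, Eq. (3.12) of Ball and Ellis [7] reads

$$
\begin{aligned}
\int_0^1d\xi\,\xi^{-\gamma}h^N&=\frac{4\Pi\,\Gamma^2(3-\gamma)}{(1-\gamma)\Gamma(6-2\gamma)}\Big[1+\frac{\Gamma^2(1-\gamma)}{\Gamma^2(1-\gamma_1)\Gamma^2(1-\gamma_2)}\Big],\\
\int_0^1d\xi\,\xi^{-\gamma}h^A&=4\Pi\,\frac{\Gamma(2-\gamma_1)\Gamma(2-\gamma_2)\Gamma(1-\gamma)}{\Gamma(4-2\gamma_1)\Gamma(4-2\gamma_2)}\,(7-5\gamma+3\gamma_1\gamma_2).
\end{aligned}
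$$

It requires

$$
\int_0^1K^Nd\xi=-\frac4{15}\zeta_2,\qquad \int_0^1K^Ad\xi=\frac79\zeta_2-\frac{253}{81}. \tag{36}
$$

The five lines of (30) integrate to

$$
-\tfrac85\zeta_2+\tfrac{1259}{432},\qquad \tfrac{56}{15}\zeta_2-\tfrac{9551}{1080},\qquad -\tfrac{12}5\zeta_2+\tfrac{61}{60},\qquad \tfrac{287}{48},\qquad -\tfrac{16}{15},
$$

and their sum is $-\frac4{15}\zeta_2$. In (35) the second line gives a total derivative. Its logarithms at $\eta\to\infty$ cancel those from the first line, leaving $7\zeta_2-\frac{253}9$. Both conditions hold, and neither was used in the derivation.

As a check at each $p$, the coefficients of $L_1$ and $L_2$ in Section 5 reproduce $a_1$ and $a_1+\delta_1$, which were found by a different method in Section 4. Likewise (32) reproduces $h_1^A$.

We can now state which NNLO term of the PM the Born $k_T$-factorization formula determines. Let $\hat s$ be the squared energy of two collinear partons, and take $\rho=4m_T^2/\hat s$, $\mu_F=m_T$ and $\bar\alpha=N\alpha_s/\pi$. We use the high energy factorization theorem [3,7] in its differential form [10,11]. It gives the leading poles at $n=0$ of $\int d\rho\,\rho^{n-1}m_T^4\,d\hat\sigma/dp_T^2$. Through NNLO in the $\overline{\rm MS}$ scheme they equal $\pi\alpha_s^2/(N^2-1)$ times

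$$
h(\gamma,\gamma),\qquad \frac{C_F}N\big[h(\gamma,\gamma)-h(\gamma,0)\big],\qquad \frac{C_F^2}{N^2}\big[h(\gamma,\gamma)-2h(\gamma,0)+h(0,0)\big]
$$

in the $gg$, $gq$ and $qq$ channels, with $\gamma=\bar\alpha/n$. Here $q$ is any light quark or antiquark. By (12), the leading NNLO terms as $\rho\to0$ are

$$
\frac{d\hat\sigma^{NNLO}}{dp_T^2}\simeq\frac{\pi\alpha_s^2\bar\alpha^2}{(N^2-1)m_T^4}\ln\frac1\rho\times
\begin{cases}4h_2+K,&gg,\\ (C_F/N)\,(3h_2+K),&gq,\\ (C_F/N)^2(2h_2+K),&qq.\end{cases}\tag{37}
$$

The functions $h_2$ and $K$ are given for all $p_T/m$ by (15), (20), (30) and (35).

Next consider the ratio $\mathcal R$ of the $k_T$-factorization and LO PM spectra for the toy density (4). As $s\to\infty$ at fixed $p_T$, Eq. (13) gives, up to its power correction,

$$
\mathcal R=1+\frac{2h_1}{h_0L}+\frac{2h_2+K}{h_0L^2}. \tag{38}
$$

For $N=3$ and $p_T\gg m$ our formulae reduce to

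$$
\begin{gathered}
h_0=\frac{53}{90},\qquad h_1=\frac{143}{90}l-\frac{512}{225},\\
2h_2+K=-\frac89l^2+\frac{5071}{1350}l+\frac{338}{45}\zeta_2-\frac{457453}{40500}.
\end{gathered}\tag{39}
$$

Since $l/L\to1$ as $p_T\to\infty$, neither correction in (38) dies out:

$$
\mathcal R\to1+\frac{286}{53}-\frac{80}{53}=\frac{259}{53}\approx4.89 . \tag{40}
$$

**Table 1.** The ratio $\mathcal R$ for $m=1.4$ GeV and $Q_0=1$ GeV. The first row omits power corrections.

| $p_T$, GeV | $10$ | $10^2$ | $10^3$ | $10^4$ |
|---|---|---|---|---|
| Eqs. (38), (39), $x_T\to0$ | 4.1 | 4.5 | 4.7 | 4.7 |
| Numerical values of [5], $x_T=0.02$ | 4.5 | 5.5 | 5.4 | 5.2 |

The asymptotic claim of [5] concerns the rapidity-integrated spectrum at fixed $x_T=2p_T/\sqrt s$, so we now treat that limit. Integration over $y^*$ inserts in (2) and (10) the weight $\mathcal L(m_T^2/(zz's))$, where

$$
\mathcal L(t)=\theta(1-t)\int_t^1\frac{dx}x\,(1-x)^5(1-t/x)^5 .
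$$

At fixed $0<x_T<1$ this weight converges uniformly to a bounded continuous function of $zz'$.

Consider the positive measure $L^{-2}\mathcal M\,dz\,d^2q_1d^2q_2/(\pi^2s_1^2s_2^2)$ on $s_i>Q_0^2$. By (13) and (39), its total mass has upper limit at most $259/90$ as $p_T\to\infty$. This holds for any fixed $Q_0/m$, because lowering $Q_0$ below $m/10$ only increases the integral and shifts $L$ by a constant.

Three kinds of regions give lower bounds. In each we fix $z$ and $0<\theta_{1,2}<1$, let $L\to\infty$ in (7), and average over azimuths.

i) Take $s_i=e^{-L\theta_i}$. Then $zz'\to z\bar z$, and the limiting density is $P(z)(C_F-Nz\bar z)\,dz$. Its mass is $53/90$.

ii) Take $s_1=e^{-L\theta_1}$ and $(\Delta-p)^2=e^{-L\theta_2}$ with $\theta_2<\theta_1$. The term $W_U$ dominates, $\mathcal M\simeq C_FP(z)s_1/(\Delta-p)^2$, and $zz'\to z$. The $\theta$ domain has area $1/2$. Together with its Bose image, this region gives $C_FP(z)\,dz$, of mass $80/90$.

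iii) Take $s_1=e^{-L\theta_1}$ and $k^2=e^{-L\theta_2}$. The term $X$ dominates, $\mathcal M\simeq NP(z)s_1/k^2$, $d^2q_2/s_2^2\simeq z^2d^2k$, and $zz'\to z^2$. Together with its image, this region gives $2Nz^2P(z)\,dz$, of mass $126/90$.

Regions ii) and iii) are the familiar flavour excitation and gluon splitting mechanisms [1,14].

On compact sets of $(z,\theta_1,\theta_2)$ the regions are disjoint for large $L$. By Fatou's lemma, every limiting distribution of $zz'$ is at least the sum of the three distributions above. Their masses already add up to the upper bound $259/90$, so the limit equals this sum. Therefore

$$
\lim_{p_T\to\infty}\mathcal R(x_T)=1+\frac{\displaystyle\int_0^1dz\,P(z)\Big[\frac43\mathcal L\Big(\frac{x_T^2}{4z}\Big)+6z^2\mathcal L\Big(\frac{x_T^2}{4z^2}\Big)\Big]}{\displaystyle\int_0^1dz\,P(z)\Big(\frac43-3z\bar z\Big)\mathcal L\Big(\frac{x_T^2}{4z\bar z}\Big)}\ \ge\ \frac{259}{53}. \tag{41}
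$$

To prove the inequality, normalize the three distributions to unity and compare the probabilities of $zz'\le t$. For $t\ge1/4$ the probability in case i) is one. For $t<1/4$ put $I_t=\int_0^tP\,dz\ge t/2$. In case i) the probability is at least $\frac{105}{53}I_t$, since $\frac43-3z\bar z\ge\frac7{12}$. In case ii) it equals $\frac32I_t$. In case iii) it is at most $\frac{10}7t^{3/2}\le\frac{10}7I_t$.

Case i) thus has the largest probability for every $t$. The weight is a non-decreasing function of $zz'$, so its mean is smallest in case i). The fraction in (41) is therefore at least $(80+126)/53$, as required.

A rough estimate with $\mathcal L(t)\approx\ln(1/t)-137/30$ puts the limit at $x_T=0.02$ between 7 and 8, above the values quoted from [5]. We have not calculated the finite-$L$ corrections at fixed $x_T$, so those individual entries are not tested here.

## 8 Conclusion

We have found the $p_T$-dependent heavy quark impact factor with two off-shell gluons through second order in the anomalous dimensions, for all $p_T/m$ and any number of colours. It gives the leading high energy term (37) of the NNLO one-particle spectrum in every partonic channel. On integration over $p_T$ it reproduces the corresponding coefficients of Ball and Ellis. The non-logarithmic NNLO term lies beyond the Born off-shell matrix element and is not determined here.

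The observation of [5], that $k_T$-factorization contains NLO and NNLO contributions of the parton model, thereby takes the explicit form (37), (38). The expected return to the LO parton model at large $p_T$ does not occur, because the mass logarithms grow as fast as the logarithms of the gluon density. In the toy model the LO parton model asymptotically supplies at most $53/259$, about one fifth, of the spectrum at any fixed $x_T$.
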